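\documentclass[onecolumn,aps]{revtex4}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\hf}{\tfrac12}

\begin{document}

\title{Magic State Injection with Optimal Error Suppression within Heavy-Hexagon Architectures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fault-tolerant non-Clifford gates consume logical magic states. On heavy-hexagon hardware, existing injection methods encode a bare physical magic state, and their logical error rate is linear in the physical error rate $p$ at every code distance. In this study, we remove this limitation without adding qubits or couplers. For every odd $d\geq3$, we construct a procedure that runs inside one distance-$d$ heavy-hexagon patch and prepares a logical $T$ state with error $O(p^{(d+1)/2})$, the highest order that the code permits. The proof covers the physical $T$ gates, the flag qubits, noisy growth, and extension to any larger distance without post-selection. We also determine the best leading error attainable with one non-Clifford single-qubit gate. For $Z$ bias $\eta$ and single-qubit gate error rate $p_1$, it is $p/[3(\eta+2)]+p_1/[2(\eta+1)]$. No connectivity or adaptive strategy does better, and a short heavy-hexagon circuit attains it. At $\eta=100$ and $p_1=p/20$, it is at least 54 times smaller than the leading error of the previously recommended ZXXZ down-triangle method. All results are analytic and concern the regime of small $p$.
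\end{abstract}

\maketitle

\section{Introduction}

Useful quantum algorithms need error rates far below those of physical gates, so they must run on logical qubits protected by quantum error correction (QEC). In the surface code, the non-Clifford $T$ gate is applied by consuming a logical copy of the magic state $\ket m=(\ket0+e^{i\pi/4}\ket1)/\sqrt2$~\cite{BK}. The error of this state becomes an error of the gate, and it determines how much distillation is needed.

Magic state injection has mostly been studied on the square lattice. One can encode a physical magic state by measuring stabilizers~\cite{Lodyga,Li}. Lower error rates result from rotating a qubit that is already encoded~\cite{Singh,Hook,Akahoshi,Choi,Toshio}, although the error stays linear in $p$ under generic noise. Higher orders are reached by measuring a logical Clifford operator and post-selecting~\cite{CC,CN,Itogawa,Cultivation,Hetenyi}. Balada Gaggioli and Mare\v{c}ek~\cite{Limits} recently showed that the checks in common use tolerate only about half as many faults as their codes allow. They gave square-lattice checks that keep the full distance, certified up to distance nine with an ideal final stage. They left open whether a noisy growth stage keeps this fault distance.

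Less is known for the heavy-hexagon structure, where a qubit has at most three neighbors. Gupta \emph{et al.}\ prepared a two-qubit magic state in a distance-two code with second-order error~\cite{Gupta}, and surface code injection has been demonstrated on IBM hardware~\cite{KSU}. Kim, Choi, and Kwon~\cite{KCK} simulated three codes and four initialization patterns with flag qubits under biased noise. They found the ZXXZ code with down-triangle initialization to be the best of these. They also observed an error floor, due partly to an unprotected ``blind'' qubit, which a larger distance does not remove.

In this study, we give two injection methods for the flag-qubit layout and the error model of Ref.~\cite{KCK}. The \emph{verified method} replaces the linear floor by an error of order $p^{(d+1)/2}$ for every odd $d\ge3$. General fault-tolerance theory gives any desired order when extra qubits are available~\cite{Shor,Local}. To our knowledge, this is the first construction proved to reach the optimal order at every distance within the output patch, and it needs only degree-three connectivity. In particular, it supplies a noisy growth stage that keeps the fault distance of its checks. The \emph{single-rotation method} is much shorter and has no blind qubit. We prove that its leading error is the smallest possible with one non-Clifford single-qubit gate, at every bias.

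\section{Magic State Injection on a Heavy-Hexagon Patch}

\subsection{QEC Code and Qubit Layout}

We use the unrotated surface code with flag qubits~\cite{KKK,KCK}. The sites of a distance-$d$ patch are the integer pairs $(r,c)$ with $0\le r,c\le2d-2$. Sites with $r+c$ even hold data qubits. Each other site holds the syndrome qubit of a \emph{check}, which acts on the data qubits among $(r\pm1,c)$ and $(r,c\pm1)$. The check is of $Z$ type for odd $r$ and of $X$ type for even $r$. It is measured with the path of qubits
\begin{equation}
(r-1,c-\hf),\ (r-\hf,c-\hf),\ (r,c-\hf),\ (r,c),\ (r,c+\hf),\ (r+\hf,c+\hf),\ (r+1,c+\hf).
\label{eq:path}
\end{equation}
The first, third, fifth, and seventh qubits are coupled to the data qubits above, to the left of, to the right of, and below $(r,c)$, where these exist. The first two qubits are omitted when $r=0$, and the last two when $r=2d-2$. The \emph{patch} consists of the data qubits and these paths. It is a subgraph of the heavy-hexagon lattice.

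The paths of the checks $(r,c)$ and $(r+1,c+1)$ overlap. Hence the paths with a common value of $c-r$ join into one longer path, which we call a \emph{bus}. Neighboring buses are separated by a diagonal of data qubits.

For even $r$ and even $c$, define the \emph{rows} and \emph{columns}
\begin{equation}
Z^{(r)}=\prod_{c'\ \mathrm{even}}Z_{(r,c')},\qquad X^{(c)}=\prod_{r'\ \mathrm{even}}X_{(r',c)}.
\end{equation}
The product $Z^{(r)}Z^{(r+2)}$ is the product of the $Z$ checks between the two rows, and likewise for columns and $X$ checks. A Pauli error \emph{flips} a row or column if it anticommutes with it. The logical qubit is defined by $X^{(0)}$ and $Z^{(0)}$. We write $\ket{\phi;\tau}$ for the state with logical content $\phi$ and check values $\tau$. Known logical Pauli corrections are tracked classically and are not displayed.

We also use the main diagonal $\Delta=\{(i,i)\}$. The only checks that meet $\Delta$ are $(i,i+1)$ and $(i+1,i)$. They have opposite types, and both meet $\Delta$ in $(i,i)$ and $(i+1,i+1)$. Therefore the only Pauli operators on $\Delta$ that commute with all checks are the uniform products $I$, $X_\Delta$, $Y_\Delta$, and $Z_\Delta$. Since $\Delta$ meets each row and column once, $X_\Delta$ and $Z_\Delta$ equal $X^{(0)}$ and $Z^{(0)}$ up to products of checks.

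The ZXXZ and XZZX codes are obtained by Hadamard gates on the data qubits with odd and even coordinates, respectively. A fault in such a gate is an error on one data qubit, so the results below hold for these codes as well.

\subsection{Injection and Growth}

Both methods have two stages, listed step by step in Appendix A. Stage I uses post-selection and ends in a patch of distance $d_1=2k-1$. Stage II extends this patch to any distance $d_2\ge d_1$ and discards nothing.

The verified method works for any $k\ge2$. It places a patch of distance $k$ in the upper-left corner and a color code, which we call the \emph{seed}, in the unused part of the distance-$d_1$ patch. The magic state is prepared in the seed by measurement, as in Refs.~\cite{CC,CN}, and teleported to the small patch, as in Ref.~\cite{Itogawa}. The small patch then grows over the seed. The single-rotation method has $k=2$. It prepares the logical $\ket+$ state and rotates it about $Z_\Delta$ using the bus beside $\Delta$.

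To grow a patch of distance $d'$, we use the triangle pattern~\cite{Lodyga,Li}. A new data qubit $(r,c)$ starts in $\ket0$ if $c>r$ and in $\ket+$ otherwise. We call the following checks of the larger patch \emph{fixed}:
\begin{equation}
Z\text{ checks with } r\le2d'-3\text{ or }c\ge r+3,\qquad
X\text{ checks with } c\le2d'-3\text{ or }r\ge c+3.
\label{eq:fixed}
\end{equation}
A fixed $Z$ check is a product of $Z$ operators on new qubits in $\ket0$ and at most one old check. The same holds for $X$ checks and $\ket+$. The values of the fixed checks are thus known in advance. The operator $Z^{(0)}$ is extended only by qubits in $\ket0$, and $X^{(0)}$ only by qubits in $\ket+$. Hence, without faults, the enlarged state is
\begin{equation}
\sum_\sigma a_\sigma\ket{\phi;\sigma},
\label{eq:grown}
\end{equation}
where $\phi$ is the old logical state and every $\sigma$ has the known values on the fixed checks. A Pauli error that commutes with the fixed checks flips either all or none of the first $d'$ rows. The same is true of the first $d'$ columns.

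\subsection{Error Model}

We use the biased Pauli model of Ref.~\cite{KCK} with $1/2\le\eta<\infty$. Two-qubit and single-qubit gates fail with probabilities $p$ and $p_1=O(p)$. Define
\begin{equation}
q_2=\frac{p}{6(\eta+2)},\qquad q_1=\frac{p_1}{2(\eta+1)}.
\end{equation}
A two-qubit gate is followed by each of $ZI$, $IZ$, and $ZZ$ with probability $2\eta q_2$, and by each other nontrivial Pauli operator with probability $q_2$. A single-qubit gate is followed by $Z$ with probability $2\eta q_1$, and by each of $X$ and $Y$ with probability $q_1$. Depolarizing noise is the case $\eta=1/2$. Preparations, projective measurements, and idle steps may also fail with probability $O(p)$, through Pauli errors or wrongly recorded outcomes. Different locations fail independently.

The logical error rate $E$ is the infidelity of the logical qubit with $\ket m$, conditioned on acceptance. It is evaluated after one noiseless round of checks and decoding. This last round is never used for post-selection.

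\section{Results}

We prove the following two statements. The constants in them do not depend on $d_2$.

\begin{theorem}\label{thm:order}
For every $k\ge2$, Stage I of the verified method uses only the patch of distance $d_1=2k-1$ and is always accepted in the absence of faults. There are constants $C_k,p_k>0$ such that $E\le C_kp^{k}$ for all $p\le p_k$ and all $d_2\ge d_1$.
\end{theorem}

The order is optimal when $d_2=d_1$. Indeed, split $Z^{(0)}$ into two errors of weights $k$ and $k-1$, placed after the last gates on their qubits. They give the same record and orthogonal logical states, so any decoder fails on one of them (see also Ref.~\cite{Limits}).

\begin{theorem}\label{thm:bias}
For all $d_2\ge3$, the single-rotation method has
\begin{equation}
E=2q_2+q_1+O(p^2)=\frac{p}{3(\eta+2)}+\frac{p_1}{2(\eta+1)}+O(p^2).
\label{eq:opt}
\end{equation}
No procedure with one non-Clifford single-qubit gate, as defined in Sec.~\ref{sec:bias}, has a smaller first-order term.
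\end{theorem}

\subsection{Errors from Flag Qubits}

All Pauli products are measured with one circuit, a version of Shor's verified cat-state measurement~\cite{Shor} that needs no separate verification qubits. Let $O=\bigotimes_jO_j$ with $O_j\in\{X,Z\}$. Take a tree of ancilla qubits in which each measured qubit $j$ has its own neighbor, called its \emph{port}. We require that no two ports are adjacent in the tree. The circuit $M_k(O)$ has four parts.
\begin{enumerate}
\item \emph{Fan-out.} Prepare the root in $\ket+$ and the rest of the tree in $\ket0$. Apply CNOT gates outward along the edges to obtain $\ket{\mathrm{cat}}\propto\ket{0\cdots0}+\ket{1\cdots1}$.
\item \emph{Sweeps.} Repeat the following $k-2$ times. For each edge $(u,v)$ in turn, apply $\mathrm{CNOT}_{u\to v}$, measure $Z_v$, and apply $\mathrm{CNOT}_{u\to v}$ again. This measures $Z_uZ_v$.
\item \emph{Coupling.} In one layer, apply controlled-$O_j$ from each port to its qubit $j$.
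\item \emph{Readout.} Undo the CNOT gates of the fan-out. Measure the root in the $X$ basis to obtain the outcome, and measure the rest of the tree in the $Z$ basis.
\end{enumerate}
Every $Z$ measurement is a flag, which is \emph{raised} if it gives $1$. On the path (\ref{eq:path}), $M_2$ is the ordinary flagged check circuit.

\begin{lemma}\label{lem:flag}
Suppose that $M_k(O)$ has $s\le k-1$ faults and no flag is raised. Then, up to a phase, it acts on the qubits outside the tree as $F'\,\frac{I+\mu O}{2}\,F$. Here $\mu=\pm1$, and $F,F'$ are Pauli operators supported on a common set of at most $s$ qubits. If $s=0$, then $\mu$ is the recorded outcome.
\end{lemma}

\begin{proof}
After the fan-out, and after each edge measurement, the tree is in a state $X^xZ^z\ket{\mathrm{cat}}$. The bit string $x$ is defined up to its complement $\bar x$. A fault-free edge measurement leaves such a state unchanged and reveals $x_u\oplus x_v$. A fault in it is equivalent to a Pauli error on $\{u,v\}$ and possibly a wrong record.

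Let $x$ now be the string just before the coupling, and let $O^x$ be the product of the $O_j$ whose ports have bit $1$. The ideal coupling maps an input $\ket\psi$ to $(\ket xO^x\ket\psi\pm\ket{\bar x}O^xO\ket\psi)/\sqrt2$. The readout measures all $Z_uZ_v$ and the product of $X$ over the tree. It therefore leaves $O^x\frac{I\pm O}{2}\ket\psi$. Later Pauli errors on the tree affect only the sign and the record. It remains to bound the support of $O^x$.

The fan-out, the $k-2$ sweeps, and the readout are $k$ disjoint parts, so one of them is fault-free. Suppose first that it is the fan-out or a sweep. No flag is raised, so the string is zero at the end of this part. Each later fault before the coupling changes the string within one edge, and hence on at most one port. Suppose instead that the readout is fault-free. Then the string is zero after the coupling layer, so $x$ is nonzero on a port only if the coupling gate of that port was faulty.

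In both cases, a faulty coupling gate affects only its own qubit $j$, and an idle fault outside the tree affects one qubit. Every fault thus accounts for at most one qubit.
\end{proof}

In Stage II the flags are not used, and we need only a weaker property. It is an instance of the tolerance of the unrotated code to hook errors~\cite{Manes}.

\begin{lemma}\label{lem:row}
In a round of check circuits $M_2$, the data error caused by one fault flips at most one row and at most one column.
\end{lemma}

\begin{proof}
This is clear for an error on one data qubit. By the preceding calculation, any other fault leaves an error $O^x$, which is part of one check. An $X$ check at $(r,c)$ meets only the row $Z^{(r)}$, and a $Z$ check at $(r,c)$ meets only the column $X^{(c)}$. Later check circuits do not spread data errors.
\end{proof}

\subsection{Verified Initialization}

We first show that the seed fits. Let $\delta\in\{k,k+1\}$ be odd. The triangular square-octagon color code has one logical qubit, distance $\delta$, and an odd number $n=(\delta^2+2\delta-1)/2$ of qubits. Its logical operators are $X_s=X^{\otimes n}$ and $Z_s=Z^{\otimes n}$. Its state $\ket{0}_s$ is a uniform superposition of strings whose weights are multiples of four~\cite{Bombin,Landahl}.

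In the distance-$d_1$ patch, call the data qubits with $r=2d_1-3$ or $c=2d_1-3$ \emph{links}. There are $4k-5$ of them, and they lie outside the small patch. Exactly one link joins each pair of neighboring buses, so the buses and links form a tree $\mathcal T$. Every other data qubit $(r,c)$ has a neighbor $(r,c\pm\hf)$ in $\mathcal T$, which we take as its port. These ports are distinct and pairwise nonadjacent.

A distance-$d$ patch has $2d^2-2d+1$ data qubits. Removing the small patch and the links leaves $6k^2-14k+9$ of them. For $k\ge3$ this exceeds $(k^2+4k+2)/2\ge n$, and the seed may occupy any $n$ of them. For $k=2$ there are five, while $n=7$. In this case we also use the bus ends $(2,-\hf)$ and $(2,\tfrac92)$ as seed qubits and remove them from $\mathcal T$. Their ports are $(\tfrac52,-\hf)$ and $(\tfrac32,\tfrac92)$, whose neighbors in $\mathcal T$ are not ports. Thus Lemma~\ref{lem:flag} applies to every measurement on the seed and the small patch.

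The magic state comes from measuring $W=(TXT^\dagger)^{\otimes n}$. We apply $T^\dagger$ to every seed qubit, run $M_k(X_s)$, and apply $T$ to every seed qubit. Lemma~\ref{lem:flag} then holds with $O=W$, except that $F$ and $F'$ need not be Pauli operators. Since $W\ket y=e^{i\pi(n-2|y|)/4}\ket{\bar y}$ and $W^2=I$,
\begin{equation}
W\ket0_s=e^{i\pi n/4}\ket1_s,\qquad W\ket1_s=e^{-i\pi n/4}\ket0_s .
\end{equation}
As $n$ is odd, each eigenstate of $W$ in the code is $\ket m$ up to a known logical Pauli operator.

After an unverified preparation, Stage I has four steps. Each consists of $k$ identical \emph{passes} whose outcomes must agree. In Steps 1--3, a pass first measures all stabilizer generators of both codes, which must give $+1$. It then measures $W$ and $X_\Delta$ in Step 1, $Z_sZ_\Delta$ in Step 2, and $X_s$ in Step 3. Here $\Delta$ is the diagonal of the small patch. Step 4 grows the small patch to distance $d_1$.

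Without faults, Step 1 leaves a magic state $\alpha\ket0+\beta\ket1$ in the seed and $\ket+$ in the small patch. If Steps 2 and 3 give $(-1)^a$ and $(-1)^b$, the small patch ends in $X^aZ^b(\alpha\ket0+\beta\ket1)$. Step 4 preserves this state by Eq.~(\ref{eq:grown}), and all acceptance conditions are met.

\begin{lemma}\label{lem:stage1}
If Stage I of the verified method is accepted with $s\le k-1$ faults, its output is $F\ket{m;\tau}$. Here $\tau$ is the record of Step 4, and $F$ is an operator on at most $s$ data qubits.
\end{lemma}

\begin{proof}
Fix the faults and all measurement outcomes. Lemma~\ref{lem:flag} assigns at most one qubit to each fault inside a measurement circuit. Every other fault acts on one qubit. Let $A$ be the set of all these qubits, so $|A|\le s<k$. Below, every symbol $F$ denotes some operator supported on $A$.

Every measured operator $O$, including $W$, is a product of single-qubit involutions. If $O\ket\Psi=o\ket\Psi$, then
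\begin{equation}
\frac{I+\mu O}{2}\,F\ket\Psi=\frac{F+\mu o\,OFO}{2}\,\ket\Psi ,
\label{eq:support}
\end{equation}
and $OFO$ is again supported on $A$. Thus a measurement of $O$, whether faulty or not, keeps the error on an eigenstate of $O$ inside $A$. A similar support argument for an ideally encoded input appears in Ref.~\cite{Limits}. We also use the fact that each step has at least one fault-free pass.

\emph{Step 1.} The stabilizers, $W$, and $X_\Delta$ have a unique joint eigenstate $\ket\Psi$ with the recorded values. The fault-free pass projects onto it, whatever happened earlier. By Eq.~(\ref{eq:support}), the step ends in $F\ket\Psi$.

\emph{Steps 2 and 3.} Suppose that the step begins in $F\ket\Psi$, where $\ket\Psi$ is the ideal input, and let $O$ be the logical operator being measured. Write $\ket\Psi=\ket{\Psi_+}+\ket{\Psi_-}$ with $\ket{\Psi_\pm}=\frac{I\pm O}{2}\ket\Psi$. Both terms are eigenstates of everything measured in the step. By Eq.~(\ref{eq:support}), the state always has the form $F_+\ket{\Psi_+}+F_-\ket{\Psi_-}$.

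The fault-free pass first applies the projector $\Pi$ onto the two codes. Both have distance at least $k>|A|$, so $\Pi F_\pm\Pi\propto\Pi$. The measurement of $O$ then leaves exactly $\ket{\Psi_\mu}$, where $\mu$ is the common recorded outcome. The step ends in $F\ket{\Psi_\mu}$. After Step 3 the ideal state is a product between the seed and the small patch. Measuring out the seed therefore leaves the logical state $\ket m$ in the small patch, with an error inside $A$.

\emph{Step 4.} By Eqs.~(\ref{eq:grown}) and (\ref{eq:support}), the state before the fault-free pass is $\sum_\sigma F_\sigma\ket{m;\sigma}$. Expand each $F_\sigma$ in Pauli operators $P$ on $A$. The pass keeps only the terms in which $P$ changes the check values from $\sigma$ to $\tau$. Acceptance requires $\tau$ to agree with $\sigma$ on the fixed checks, so these $P$ commute with the fixed checks. Each of them flips all or none of the first $k$ rows. The rows are disjoint and $|A|<k$, so it flips none. The same holds for the columns. Every surviving term is thus proportional to $\ket{m;\tau}$, and the remaining passes leave $F\ket{m;\tau}$.
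\end{proof}

\subsection{Optimal Use of Bias}\label{sec:bias}

We now turn to the single-rotation method on the distance-3 patch. It starts with all data qubits in $\ket+$ and measures the $Z$ checks, which gives $\ket{+;\tau}$. It then applies a rotation and measures all checks once.

Label the bus with $c-r=1$ as $b_0,\dots,b_{16}$, so that $b_{4i}=(i,i+\hf)$ is adjacent to $(i,i)$. The bus starts in $\ket{0\cdots0}$. Let $U$ be the following Clifford circuit.
\begin{enumerate}
\item Apply a CNOT gate from $(i,i)$ to $b_{4i}$ for $i=0,\dots,4$.
\item Apply CNOT gates in order along $b_0\to b_1\to\cdots\to b_7$ and along $b_{16}\to b_{15}\to\cdots\to b_8$.
\item Apply a Hadamard gate to $b_7$, followed by CZ on $b_7$ and $b_8$.
\end{enumerate}
We apply $U$, then $R=e^{-i\pi X/8}$ on $b_7$, then $U^\dagger$. The qubit $b_7$ does not idle between the two CZ gates. Propagating $X_{b_7}$ backward through $U$ gives
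\begin{equation}
U^\dagger RU=e^{-i\pi Q/8},\qquad Q=Z_\Delta\prod_{j}Z_{b_j}.
\end{equation}
The bus returns to $\ket{0\cdots0}$, which we test by measurement. The logical state becomes $\ket m$, up to a logical $X$ determined by $\tau$.

\begin{lemma}\label{lem:three}
Exactly three single faults in Stage I of this method are accepted and change the logical state. They are $X_{b_7}$ after the first CZ, $X_{b_7}$ after $R$, and $X_{b_7}Z_{b_8}$ after the second CZ. Each applies a logical $Z$. Any other accepted single fault leaves $\ket{m;\tau}$ with an error on at most one qubit.
\end{lemma}

\begin{proof}
Suppose that the fault precedes the rotation. By Lemma~\ref{lem:flag}, the state is $P\ket{+;\sigma}$, where $P$ acts on at most one qubit and $\sigma$ is $+1$ on the $X$ checks. The rotation commutes with the checks, so acceptance implies that this state has the check values $\tau$. Then $P$ commutes with the $X$ checks and flips all or none of the three columns. It cannot flip all three, so the state is $\ket{+;\tau}$. A fault after the rotation leaves an error on at most one qubit, by Lemma~\ref{lem:flag} and Eq.~(\ref{eq:support}).

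During the rotation, a fault on a data qubit outside $\Delta$ is detected by the last round. Let $f$ be any other fault, and let $V$ be the part of $U$ that has been applied and not yet undone when $f$ occurs. The state after $U^\dagger$ is
\begin{equation}
P\,e^{\mp i\pi Q/8}\ket{+;\tau}\ket{0\cdots0},\qquad P=V^\dagger fV,
\end{equation}
with the upper sign if $P$ commutes with $Q$. Acceptance requires that $P$ has no $X$ or $Y$ on the bus and acts on the data as $I$, $X_\Delta$, $Y_\Delta$, or $Z_\Delta$. Data qubits are only controls in $V$, so $P$ has $X$ or $Y$ on at most one of them. Hence an accepted $P$ is a product of $Z$ operators and commutes with $Q$. It is harmful exactly when its data part is $Z_\Delta$.

Apart from CZ, the circuit $U$ acts separately on two halves. One half contains $b_0,\dots,b_7$ and two qubits of $\Delta$, and the other contains $b_8,\dots,b_{16}$ and the remaining three. If $V$ does not include CZ and $f$ lies in one half, then so does $P$, and its data part is not $Z_\Delta$. For a fault of the second CZ, $P$ is a product of $Z$ operators only if $f\in\{I,X_{b_7}\}\cdot\{I,Z_{b_8}\}$. Its data part is $Z_\Delta$ only for $f=X_{b_7}Z_{b_8}$. Conjugating by CZ shows that the only harmful fault between the two CZ gates is $X_{b_7}$.
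\end{proof}

All three faults contain an $X$, so they have the small probabilities $q_2$, $q_1$, and $q_2$. This is the reason for rotating about $X$. A physical $Z$ or $ZZ$ rotation is exposed to the dominant errors of this model. We count $R$ as one single-qubit gate. If it must be built from three noisy gates $HTH$, the term $q_1$ becomes $(4\eta+1)q_1$.

For the lower bound, consider any procedure of bounded length on any coupling graph. It may use single-qubit Pauli preparations and measurements, one- and two-qubit Clifford gates, feed-forward, and post-selection. Each run may contain one arbitrary single-qubit gate $G$. The output lies in a stabilizer code with one logical qubit, and every output qubit enters a two-qubit gate after $G$, as it does in a final round of checks. Without faults, the procedure is accepted with positive probability and then yields $\ket m$. We call this a \emph{procedure with one non-Clifford single-qubit gate}.

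\begin{lemma}\label{lem:lower}
Every such procedure has $E\ge2q_2+q_1-O(p^2)$. Suppose in addition that the two-qubit gates are CNOT or CZ, and that $G$ prepares a Clifford image of $\ket m$ on an unentangled qubit. Then
\begin{equation}
E\ge(\eta+\tfrac32)(q_2+q_1)-O(p^2).
\label{eq:bare}
\end{equation}
\end{lemma}

\begin{proof}
We move neighboring faults onto $G$, an idea used for threshold bounds in Ref.~\cite{Plenio}. Regard discarded qubits as measured. Fix an accepted record, including the noiseless last round, that can occur without faults. The record fixes the circuit and the Pauli correction. Let $\Lambda(M)$ be the unnormalized logical output when a matrix $M$ replaces $G$. A fault with this record contributes its squared amplitude orthogonal to $\ket m$. We call this quantity, divided by $\|\Lambda(G)\|^2$, its \emph{loss}.

The map $\Lambda$ is a contraction of stabilizer tensors. It is therefore proportional to a three-qubit stabilizer state, whose legs are the input of $G$, the output of $G$, and the logical qubit. The logical leg is entangled, since $\ket m$ is not a stabilizer state. Up to local Clifford gates, the state is either a Bell pair containing the logical leg, or a GHZ state~\cite{BFG}. Thus $\Lambda(M)$ is proportional to one of
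\begin{equation}
\text{(a) } CM\ket v,\qquad \text{(b) } CM^{\mathsf T}\ket v,\qquad \text{(c) } C\big(M'_{00}\ket0+M'_{11}\ket1\big)\ \text{ with } M'=C_1MC_2,
\end{equation}
where $\ket v$ is a stabilizer state and $C,C_1,C_2$ are Clifford gates.

If the output leg of $G$ is entangled, that qubit meets a two-qubit gate before it is measured. Only single-qubit Clifford gates intervene, so the three Pauli errors after $G$ are equivalent to three distinct faults of that gate. Each has probability at least $q_2$. The same applies to the input leg and the preceding two-qubit gate. In addition, $G$ itself produces each Pauli error with probability at least $q_1$.

In case (a), an error $P$ after $G$ has loss $1-\langle P\rangle^2$, where the expectation is taken in $G\ket v$. The three losses sum to $2$, which gives $2q_2+2q_1$. In case (b), the losses of the three errors before $G$ likewise sum to $2$. Also, the two errors after $G$ that make $\ket v$ orthogonal to itself have loss $1$. This again gives $2q_2+2q_1$. In case (c), unitarity gives $|G'_{00}|=|G'_{11}|$. The errors $C_2ZC_2^\dagger$ before $G$ and $C_1^\dagger ZC_1$ after $G$ both change the relative sign of these amplitudes, so both have loss $1$. This gives $2q_2+q_1$.

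We now sum over records with weights $\|\Lambda(G)\|^2$. These weights add up to the acceptance probability, up to $O(p)$, and all omitted contributions are nonnegative. The first bound follows.

Under the additional assumptions we are in case (a), with losses $1,\hf,\hf$. A $Z$ error just before CNOT or CZ becomes $ZI$, $IZ$, or $ZZ$. Hence one of the three two-qubit faults has probability $2\eta q_2$, and together they contribute at least $2q_2+\hf(2\eta-1)q_2$. The faults of $G$ contribute at least the same expression with $q_1$.
\end{proof}

All twelve combinations of code and initialization in Ref.~\cite{KCK} start from a bare magic state, so Eq.~(\ref{eq:bare}) applies to them. Table~\ref{tab:bias} compares this bound with Eq.~(\ref{eq:opt}) at the biases studied there. The comparison is conservative, because Eq.~(\ref{eq:bare}) ignores the blind qubit.

\begin{table}[h]
\caption{Coefficient of $p$ in $E$ for $p_1=p/20$, evaluated from Eqs.~(\ref{eq:bare}) and (\ref{eq:opt}).}
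\label{tab:bias}
\begin{tabular}{lccccc}
\hline\hline
Bias $\eta$ & 0.5 & 1 & 5 & 10 & 100\\
\hline
Bare magic state (lower bound) & 0.167 & 0.170 & 0.182 & 0.186 & 0.191\\
Single-rotation method & 0.150 & 0.124 & 0.0518 & 0.0301 & 0.00352\\
Verified method & 0 & 0 & 0 & 0 & 0\\
\hline\hline
\end{tabular}
\end{table}

The single-rotation method also saves gates. The $Z$ checks take 92 two-qubit gates, the $X$ checks take 76, and the rotation takes 42. Stage I therefore uses $92+42+168=302$ two-qubit gates. Two full rounds, as prescribed in Ref.~\cite{KCK}, take 336 with the same check circuits.

At $\eta=1/2$ and $p_1=p$, Eq.~(\ref{eq:opt}) gives $7p/15$. Gao, Yuan, and Yao proved this value optimal for fixed-order CNOT and $T$ circuits with at most 13 $T$ gates, noiseless idling, and a Steane code output~\cite{Gao}. For one non-Clifford gate, Theorem~\ref{thm:bias} extends their value to biased noise and adaptive procedures, and attains it with heavy-hexagon connectivity. Native two-qubit rotations lie outside Lemma~\ref{lem:lower} and give $p/15$ under depolarizing noise~\cite{Toshio}. If the sequence CZ, $R$, CZ is replaced by a native gate $e^{-i\pi X_{b_7}Z_{b_8}/8}$, the proof of Lemma~\ref{lem:three} leaves one harmful fault. The leading error is then $q_2$, which is below $p/15$ for every $\eta>1/2$.

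\subsection{Errors during Extension}

Stage II grows the patch and measures all checks for $d_2$ rounds. Its \emph{detectors} compare consecutive outcomes of each check, including the noiseless last outcome. They also compare the first outcome of each fixed check with its known value. We count each incoming data qubit as a location that may be faulty. The decoder finds Pauli and record faults on as few locations as possible that explain the detectors, and it undoes their data error.

Let $\lambda=O(p)$ be the sum of the fault probabilities in Stage I. The probability of at least $j$ faults in Stage I is at most $\lambda^j/j!$, so the acceptance probability is at least $1-\lambda$.

\begin{lemma}\label{lem:ext}
Call an output $F\ket{\phi;\tau}$ of Stage I good if $F$ acts on no more qubits than there were faults. For sufficiently small $p$, the probability that the output is good but Stage II fails to deliver $\phi$ is at most $C'p^k$. Neither $C'$ nor the range of $p$ depends on $d_2$.
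\end{lemma}

\begin{proof}
We use cluster counting~\cite{Kovalev,Gottesman}. Declare the qubits in the support of $F$ faulty. The probability that the output is good and that $j$ given locations are all faulty is at most $(ap)^j$, with $a$ independent of $d_2$. By linearity, Stage II succeeds if it succeeds for every Pauli component of $F$.

Join two locations if they lie within a fixed distance in space and time, chosen so that locations that can affect a common detector are joined. Rounds have bounded depth, so this graph has bounded degree $z$. Take the union of the actual and the guessed fault locations, and let $K$ be a connected component with $w$ locations. Within $K$, the actual and guessed faults produce the same detectors. The guess is minimal, so at least $\lceil w/2\rceil$ locations of $K$ are actually faulty. Let $e_K$ be the combined data error of both sets of faults in $K$.

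If decoding fails, some $e_K$ flips $Z^{(0)}$ or $X^{(0)}$. We treat $Z^{(0)}$; the other case follows by exchanging $r$ and $c$. The combined faults trigger no detector, so $e_K$ commutes with every fixed check. It therefore flips all of the first $d_1$ rows, and Lemma~\ref{lem:row} gives $w\ge d_1$.

Next we locate $K$. If $w<d_2$, then $e_K$ does not flip all $d_2$ rows. It must anticommute with a $Z$ check $(r,c)$ that is not fixed, and Eq.~(\ref{eq:fixed}) gives $c\le r+1$. Since no detector is triggered, the combined faults flip every outcome of this check, including the first. So $K$ has a location near $(r,c)$ no later than the first round. It also has a location near row $0$. Connectedness gives $r=O(w)$, and hence $c=O(w)$. Thus $K$ contains one of $O(w^2)$ specified locations. If $w\ge d_2$, all of Stage II has only $O(d_2^3)=O(w^3)$ locations.

At most $(ez)^w$ connected sets of size $w$ contain a given location, and each has at most $2^w$ subsets. The failure probability is therefore at most
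\begin{equation}
\sum_{w\ge2k-1}O(w^3)\,(2ez)^w(ap)^{\lceil w/2\rceil}\le C'p^k
\end{equation}
whenever $(2ez)^2ap\le1/2$.
\end{proof}

For the verified method, Lemmas~\ref{lem:stage1} and \ref{lem:ext} give
\begin{equation}
E\le\frac{\lambda^k/k!+C'p^k}{1-\lambda},
\end{equation}
which proves Theorem~\ref{thm:order}. For the single-rotation method, two or more faults in Stage I and failures of Stage II both have probability $O(p^2)$. The three faults of Lemma~\ref{lem:three} produce $Z\ket m$, which is orthogonal to $\ket m$. This gives Eq.~(\ref{eq:opt}), and Lemma~\ref{lem:lower} completes the proof of Theorem~\ref{thm:bias}.

\section{Conclusion}

We have shown that the error floor of magic state injection on the heavy-hexagon structure is not forced by its connectivity. The flag qubits form buses that can measure and rotate logical operators while detecting their own faults. With them, a patch of odd distance $d$ can prepare its own magic state with the optimal error order $p^{(d+1)/2}$, and extension preserves this order. With one non-Clifford single-qubit gate, the optimal leading error is Eq.~(\ref{eq:opt}). It vanishes as the bias grows, whereas the error of bare-state injection does not.

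These statements concern small $p$, and we have not evaluated the higher-order coefficients. The verified method is expensive as written. It makes $O(k^3)$ measurements of $O(k^3)$ gates each, and we do not claim that it is preferable at present hardware error rates. Its growth stage also differs from the escape stage of Ref.~\cite{Cultivation}, which we have not analyzed. The single-rotation method needs fewer two-qubit gates than the usual two rounds of injection, so it is the natural candidate for near-term experiments.

\section*{Data availability}
No simulations or experiments were performed. Table~\ref{tab:bias} is evaluated from formulas in the text.

\section*{Appendix A: Injection Procedures}

Measurement circuits that share a qubit are run one after another. In Stage I, a run is discarded whenever a flag is raised.

\subsection*{Stage I: Verified Method}

All Pauli products are measured with $M_k$. Before Step 4 the tree is $\mathcal T$, and in Step 4 it is the path (\ref{eq:path}). The run is discarded if two passes of the same step disagree, or if a stabilizer gives $-1$ in Steps 1--3.

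\begin{itemize}
\item \emph{Preparation.} Prepare the seed qubits and the data qubits of the distance-$k$ patch in $\ket+$. Measure the $Z$ stabilizers of both codes, and apply $X$ gates that set their values to $+1$.
\item \emph{Step 1.} Repeat $k$ times: measure all stabilizer generators of both codes, then $W$, then $X_\Delta$. Require $X_\Delta=+1$.
\item \emph{Step 2.} Repeat $k$ times: measure all stabilizer generators of both codes, then $Z_sZ_\Delta$.
\item \emph{Step 3.} Repeat $k$ times: measure all stabilizer generators of both codes, then $X_s$. Afterward, measure each seed qubit in the $Z$ basis and ignore the results.
\item \emph{Step 4.} Prepare the remaining data qubits of the distance-$d_1$ patch in the triangle pattern. Measure all checks $k$ times, and call the common record $\tau$. Require $+1$ on the fixed checks (\ref{eq:fixed}) with $d'=k$.
\end{itemize}

\subsection*{Stage I: Single-Rotation Method}

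\begin{itemize}
\item Prepare the 13 data qubits of the distance-3 patch in $\ket+$, and measure the $Z$ checks with $M_2$. Let $\tau$ consist of these outcomes and of $+1$ for every $X$ check.
\item Prepare $b_0,\dots,b_{16}$ in $\ket0$. Apply $U$, $R$, and $U^\dagger$. Measure the bus in the $Z$ basis and require all outcomes to be $0$.
\item Measure all checks once with $M_2$ and require the record $\tau$.
\end{itemize}

\subsection*{Stage II}

\begin{itemize}
\item If $d_2>d_1$, prepare the new data qubits in the triangle pattern. The fixed checks are given by Eq.~(\ref{eq:fixed}) with $d'=d_1$, and their values follow from $\tau$.
\item Measure all checks with $M_2$ for $d_2$ rounds. Each check circuit overlaps a bounded number of others, so a round can be scheduled in bounded depth.
\item Decode the detectors and add the result to the tracked Pauli correction.
\end{itemize}

\end{document}
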